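\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Is}{Is}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}

\newcommand\FF{{\mathbb F}}
\newcommand\KK{{\mathbb K}}
\newcommand\NN{{\mathbb N}}
\newcommand\PP{{\mathbb P}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\Ql{{\overline{\mathbb Q}_l}}
\newcommand\CB{{\mathcal B}}
\newcommand\CL{{\mathcal L}}
\newcommand\CO{{\mathcal O}}
\newcommand\CR{{\mathcal R}}
\newcommand\CX{{\mathcal X}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fg{{\mathfrak g}}
\newcommand\uni{{\mathrm{uni}}}
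\newcommand\ad{{\mathrm{ad}}}
\newcommand\ssc{{\mathrm{sc}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Positivity and unipotent conjugacy]
{Positivity and unipotent conjugacy in finite groups of Lie type
of arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over $\FF_q$ with Frobenius
morphism $F$. Let $N$ be the unipotent subgroup attached to an $F$-stable
ideal of positive roots, for instance the unipotent radical of an
$F$-stable parabolic subgroup. We prove that, on each residue class of $q$
modulo an explicit integer, the number of $N^F$-conjugacy classes in $G^F$
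is a polynomial in $q-1$ with non-negative integer coefficients. Nothing is
assumed about the characteristic or the centre of $G$. This extends a
theorem of Goodwin and R\"ohrle and establishes the positivity that they
predicted. Polynomiality on residue classes fails for general products of
root subgroups.
\end{abstract}

\maketitle

\section{Introduction}

For a subgroup $H$ of a finite group $K$, let $k(H,K)$ be the number of
orbits of $H$ acting on $K$ by conjugation. Let $\U_n(q)$ be the upper
unitriangular subgroup of $\GL_n(q)$. Prompted by G.~Higman's problem on
the class number of $\U_n(q)$ (see \cite{higman}), J.~Alperin proved in
\cite{alperin} that $k(\U_n(q),\GL_n(q))$ is a polynomial in $q$.

Now let $G$ be a connected reductive group over $\FF_q$ with Frobenius
morphism $F$, and let $U$ be the unipotent radical of an $F$-stable
parabolic subgroup. S.~M.~Goodwin and G.~R\"ohrle showed in
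\cite[Thm.\ 4.6]{GR} that $k(U^F,G^F)$ is a polynomial in $q$, provided that
the characteristic is good and the centre of $G$ is connected. In the
presence of a factor of type $E_8$ the polynomial may depend on $q$ modulo
$3$. In \cite[Rem.\ 4.13]{GR} they predicted that its expansion in powers
of $q-1$ always has non-negative coefficients. They proved this when $G$
and all the classes meeting $U^F$ are split, as happens for $\GL_n$.

In Theorem \ref{thm:main} we remove both hypotheses, prove the predicted
positivity, and enlarge the class of subgroups. Let $N$ be the normal
subgroup of a Borel subgroup $B$ attached to any $F$-stable ideal of
positive roots. Let $e$ be the exponent of the torsion subgroup of the
character lattice modulo the root lattice. We show that \emph{on each
residue class of prime powers $q$ modulo $\mathrm{lcm}(60,e)$, the number
$k(N^F,G^F)$ is a polynomial in $q-1$ with non-negative integer
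coefficients}. Under the hypotheses of \cite{GR} no new congruence
conditions arise. Proposition \ref{p:sharp} shows that normality of $N$ in
$B$ cannot be dropped, even for $\GL_n$.

\smallskip

We comment on related work. The obstacle to treating bad primes in
\cite{GR} was that the Green functions were not known. Their determination
has since been completed by T.~Shoji \cite{shoji07}, M.~Geck \cite{geck}
and F.~L\"ubeck \cite{luebeck}, partly by computer, and we rely on these
results. For unipotent radicals they give polynomiality in bad
characteristic by the method of \cite{GR}. Disconnected centres are
discussed briefly in \cite{GR}, with an unspecified modulus. The numbers
$k(U^F,G^F_\uni)$ and $k(P^F,G^F)$, for $P$ parabolic, are studied in
\cite{GR2} and by G.~Nam in \cite{nam}, with restrictions on the
characteristic. For $G=\GL_n$, the permutation character on the cosets of
$N^F$ was found by L.~Gagnon \cite{gagnon}.

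\smallskip

The proof is organized as follows. As in \cite{alperin} and \cite{GR}, we
express $k(N^F,G^F)$ through the numbers of rational points of the varieties
\[
\CB_u^N=\{gB\in G/B\mid g^{-1}ug\in N\},
\]
where $u$ runs over the unipotent classes. Section \ref{s:prelims} collects
what we need about point counts, Green functions and the effect of the
centre. In \S\ref{s:expansion} we write $|(\CB_u^N)^F|$ as a combination of
Green functions, with coefficients that do not depend on the
characteristic. This needs an analogue, for groups in any characteristic,
of a theorem on complex Lie algebras that was conjectured by P.~Brosnan and
proved by M.~Precup and E.~Sommers \cite{PS}. We obtain it from equivariant
localization.

Positivity is proved in \S\S\ref{s:split}--\ref{s:twisted}. For split
groups we use L.~Solomon's observation \cite{solomon} on the row sums of a
character table, together with an estimate for one class in type $E_8$. For
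classical groups we use a finiteness theorem for orbits, which is proved in
the appendix. For ${}^3D_4$ and ${}^2E_6$ we use the decomposition of
C.~De Concini, G.~Lusztig and C.~Procesi \cite{DLP}. The main theorem is
deduced in Section \ref{s:main}.

Our general references for finite groups of Lie type are \cite{carter} and
\cite{DM}.

\section{Preliminaries}\label{s:prelims}

\subsection{Notation and axiomatic setup}\label{s:setup}
Fix a root datum $\Psi=(X,\Phi,\check X,\check\Phi)$, a base $\Pi$ of
$\Phi$, and an automorphism $F_0$ of $\Psi$ of finite order that stabilizes
$\Pi$. Fix also an $F_0$-stable \emph{ideal} $I\subseteq\Phi^+$, that is, a
subset which is closed upwards in the usual partial order on roots. We
write $\Delta=(\Psi,\Pi,F_0,I)$.

These data determine a pinned split reductive group scheme over $\ZZ$ and a
pinned automorphism $\sigma$ inducing $F_0$. For a power $q$ of a prime
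$p$, let $G$ be the fibre over $\KK=\overline{\FF}_p$, let $F_q$ be its
split Frobenius morphism, and put $F=\sigma F_q$. We have an $F$-stable
maximal torus $T$ and Borel subgroup $B$, and the $F$-stable normal subgroup
\[
N=\prod_{\alpha\in I}U_\alpha
\]
of $B$, where the $U_\alpha$ are the root subgroups. The unipotent radical
of the standard parabolic subgroup $P_J$ is the case
$I=\Phi^+\setminus\ZZ J$. Throughout, $\Delta$ is fixed and $q$ varies. As
in \cite{GR}, the Suzuki and Ree groups are not part of this setup.

We write $W$ for the Weyl group, $\CB=G/B$, and $G_\uni$ for the unipotent
variety. For $u\in G_\uni$ we put $A(u)=C_G(u)/C_G(u)^\circ$, and $\CB_u$ is
the variety of fixed points of $u$ on $\CB$. For $u\in G_\uni^F$ we put
\[
f(u)=|(\CB_u^N)^F|.
\]
Cohomology has coefficients in $\Ql$, with $l\ne p$. Finally, $\NN[z-1]$ is
the set of polynomials in $z-1$ with non-negative integer coefficients. It
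contains $\NN[z]$, and it is closed under sums, products and the
substitutions $z\mapsto z^d$.

\subsection{Counting polynomials}
Let $Y$ be a variety over $\FF_q$ with Frobenius morphism $F$. We say that
$g\in\QQ(z)$ \emph{counts} $Y$ if there is $M\ge1$ such that
$|Y^{F^s}|=g(q^s)$ for all positive $s\equiv1\bmod M$. There is at most one
such $g$. We call $Y$ \emph{positive} if it is counted by an element of
$\NN[z-1]$.

\begin{lem}\label{l:integral}
If $g\in\QQ(z)$ counts $Y$, then $g\in\ZZ[z]$.
\end{lem}

\begin{proof}
As $g$ has integer values at infinitely many integers, it is a polynomial
$\sum g_iz^i$, see \cite[Lem.\ 2.11]{GR}. The Grothendieck trace formula
gives $g(q^s)=\sum\pm\alpha^s$, summed over the eigenvalues of $F$ on
$H^*_c(Y)$. Put $s=1+Mt$ and compare exponential functions of $t$. We get
$g_i=\sum\pm\alpha q^{-i}$, summed over those $\alpha$ with
$\alpha^M=q^{iM}$. So $g_i$ is an algebraic integer.
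\end{proof}

By the order formulas, a linear algebraic group over $\FF_q$ is counted by
a polynomial with positive leading coefficient whose non-zero roots are
roots of unity. Any real polynomial of this form has non-negative
coefficients in $z-1$, because its monic real irreducible factors do.

\begin{lem}\label{l:fibration}
Let $H$ be a linear algebraic group and $Y\to Y'$ a morphism of
$H$-varieties, all defined over $\FF_q$. Suppose that $H$ has finitely many
orbits on $Y'$ and that the fibre over each point of $Y'^F$ is positive.
Then $Y$ is positive.
\end{lem}

\begin{proof}
We may assume that $H$ is connected. Let $y_1,\dots,y_n$ represent the
$H^F$-orbits on $Y'^F$. Choose $M$ such that $F^M$ fixes every $H$-orbit
and acts trivially on the component group of each stabilizer $H_{y_i}$. By
Lang's theorem the $y_i$ also represent the $H^{F^s}$-orbits on $Y'^{F^s}$
for $s\equiv1\bmod M$. After replacing $M$ by a multiple, the orbit length
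$|H^{F^s}|/|H_{y_i}^{F^s}|$ is a rational function of $q^s$ with integer
values. So it is a polynomial of the form just described. Now multiply by
the polynomial counting the fibre, sum over $i$, and apply Lemma
\ref{l:integral}.
\end{proof}

\subsection{Green functions}\label{s:green}
From here to the end of Section \ref{s:points}, $G$ is simple of adjoint
type. Let $Q_w$ be the Green function of the twisted torus $T_w$. The
Springer correspondence attaches to $E\in\Irr W$ a unipotent class $C_E$
and a local system $\CL_E$ on it, given by a character $\rho_E$ of $A(u)$
for $u\in C_E$. The trivial representation corresponds to the regular
class. Put $d_E=\dim\CB_u$ and $\IC_E=\IC(\overline{C}_E,\CL_E)$, with
$\CL_E$ in degree $0$. For each $F_0$-stable $E$, fix an extension to
$W\langle F_0\rangle$ defined over $\QQ$, and put
\[
X_E=q^{-d_E}|W|^{-1}\sum_{w\in W}\tr(wF_0,E)\,Q_w .
\]
Let $Y_E$ be the function equal to $X_E$ on $C_E^F$ and to $0$ elsewhere.
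The following facts hold for every $p$, by work of Lusztig
(\cite[\S24]{lusztigV}, \cite{lusztig90}, \cite{lusztig12}) and Shoji
\cite{shoji95}; see also \cite[\S2]{geck}.

\begin{itemize}
\item[(G1)] The variety $\CB_u$ has no odd cohomology, and $Q_w(u)$ is the
trace of $wF$ on $H^*(\CB_u)$. The function $X_E$ is the trace function of
$\IC_E$ for a Frobenius structure that has finite order on the stalks of
$\CL_E$.
\item[(G2)] The $X_E$ are linearly independent. So are the $Y_E$, and these
have integer values. We have
\[
X_E=\sum_{E'}P_{E',E}(q)Y_{E'},\qquad
\sum_{u\in G_\uni^F}Y_E(u)Y_{E'}(u)=\Lambda_{E,E'}(q).
\]
Here $P_{E',E},\Lambda_{E,E'}\in\QQ(z)$ depend only on $\Psi$, $F_0$, the
numbers $d_E$, and the partition of $\Irr W$ by the classes $C_E$. If
$F_0=1$, then $P_{E',E}\in\NN[z]$.
\item[(G3)] A simple $G$-equivariant perverse sheaf on $G_\uni$ with
non-zero stalk at $1$ is a shift of some $\IC_E$
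(\cite[Thm.\ 24.8]{lusztigV}).
\end{itemize}

We define the \emph{Green polynomials} of $u\in G_\uni^F$ by
\[
Q_{w,u}(z)=\sum_{E,E'}\tr(wF_0,E)\,z^{d_E}P_{E',E}(z)\,Y_{E'}(u)
\qquad(w\in W).
\]
If $F_0^s=F_0$, then passing to $F^s$ replaces the Frobenius structure in
(G1) by its $s$th power. So for all $s\equiv1$ modulo a suitable integer
the values $Y_E(u)$ are unchanged, and the Green functions of $G^{F^s}$
have the values $Q_{w,u}(q^s)$ at $u$.

The $Y_E$ have been determined in \cite{BS} and \cite{shoji87} for good
$p$, and in \cite{shoji07} for classical groups and any $p$. For
exceptional groups and bad $p$, see \cite{geck}, \cite{luebeck} and the
references there. A unified account is given in \cite{LuSh}. We use the
outcome in the following form.

\begin{itemize}
\item[(G4)] Let $F_0=1$. Each unipotent class $C$ contains an element
$u\in G^F$ with the following properties. First, $F$ acts trivially on
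$A(u)$, so the $G^F$-classes in $C^F$ have representatives $u_a$ indexed by
the conjugacy classes of $A(u)$. Secondly, $Y_E(u_a)=\rho_E(a)$ whenever
$C_E=C$, with one exception. If $C$ is the class $E_8(b_6)$,
$q\equiv-1\bmod3$, and $\rho_E$ is the sign character of $A(u)\cong S_3$,
then $Y_E(u_a)=-\rho_E(a)$.
\item[(G5)] For good $p$ and any $F_0$, the unipotent classes of $G^F$ have
a labelling that is independent of $q$. Apart from the exception in (G4),
the Green polynomials depend only on the label (see
\cite[\S\S2.3, 2.5]{GR}). For orthogonal groups, the label records the
$G$-class and the discriminants of the sums of Jordan blocks of each odd
size, relative to those of a split element. The blocks of the split element
have Gram determinants $\pm1$, independent of $q$ (see \cite{shoji07}).
\end{itemize}

\subsection{On the unipotent conjugacy classes of $G^F$}\label{s:classes}
Let $G_\ssc$ be the simply connected cover of $G$ and $Z$ its centre. Let
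$\xi$ be an element of the weight lattice modulo $\ZZ\Phi$, viewed as a
character of $Z$. Suppose that $qF_0\xi=\xi$, so that the order of $\xi$ is
prime to $p$. We get a homomorphism
\[
\omega_\xi:G^F\to\KK^\times,\qquad
\omega_\xi(g)=\xi(\dot g^{-1}F(\dot g)),
\]
where $\dot g\in G_\ssc$ is any lift of $g$. Let $\CR$ be a set of
representatives of the unipotent classes of $G^F$. Let $\CR_\xi$ consist of
those $u\in\CR$ for which $\omega_\xi$ is trivial on $C_G(u)^F$. Thus
$\CR_0=\CR$.

\begin{prop}\label{p:classes}
\begin{itemize}
\item[(i)] Outside types $B$ and $D$, whether $u\in\CR_\xi$ depends only on
the $G$-class of $u$.
\item[(ii)] Fix $\xi$, and let $q$ vary subject to $qF_0\xi=\xi$. The
multiset of tuples $(Q_{w,u})_{w\in W}$, for $u\in\CR_\xi$, depends only on
the following: the bad prime dividing $q$, if there is one; $q\bmod3$, in
type $E_8$; and $q\bmod4$, in types $B$ and $D$ when $\xi\ne0$.
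\end{itemize}
\end{prop}

\begin{proof}
First let $\xi=0$. By (G2), (G4) and (G5), it remains to treat $F_0\ne1$
for a fixed bad prime $p$. Let $C$ be a $\sigma$-stable class, and choose
$u\in C$ as in (G4) for the split Frobenius morphism $F_p$. The Frobenius
structures in (G1) are then trivial at $u$, so $|\CB_u(\FF_{p^s})|$ is a
polynomial in $p^s$ for $s\ge1$. As there is no odd cohomology,
$H^*(\CB_u)$ is the sum of the generalized $p^i$-eigenspaces $H_i$ of
$F_p$. Since $F_q$ acts trivially on $A(u)$, Lang's theorem matches the
$G^F$-classes in $C^F$ with the $A(u)$-orbits on the components of
$\{\tau\in G\sigma\mid\tau(u)=u\}$. On the class of $\tau$, the value of
$Q_w$ is the trace of $w\tau F_q$. As $w\tau$ commutes with a power of
$F_p$, this trace is $\sum_i\tr(w\tau,H_i)q^i$. This proves (ii) for
$\xi=0$, one $G$-class at a time.

Now let $\xi\ne0$. Call $u$ \emph{admissible} if $\xi$ is trivial on
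$Z\cap C_{G_\ssc}(u)^\circ$. This group equals $Z\cap Z(L)^\circ$, where
$L$ is a minimal Levi subgroup of $G_\ssc$ containing $u$. So admissibility
depends only on the $G$-class, and for good $p$ only on its Bala--Carter
label. If $u$ is not admissible, then Lang's theorem for
$C_{G_\ssc}(u)^\circ$ shows that $u\notin\CR_\xi$. If $u$ is admissible,
then on $C_G(u)^F$ the map $\omega_\xi$ factors through $A(u)^F$. It is
trivial in the following cases.

In type $A$ we have $A(u)=1$. In type $E_6$ the order of $\xi$ is $3$,
whereas $|A(u)|\le2$ for admissible $u$. In type $E_7$, the tables in
\cite{mizuno} show that the component group of $C_{G_\ssc}(u)$ is
$A(u)\times Z$ and that $F$ fixes its conjugacy classes. So $\xi$ extends
to an $F$-invariant linear character of $C_{G_\ssc}(u)$, and such a
character kills $\dot g^{-1}F(\dot g)$. Finally, suppose that $\xi$ comes
from the centre of $H=\Sp_{2n}$ or $\SO_{2n}$. Then we may take $\dot g$ in
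$H$, and $\dot g^{-1}F(\dot g)\in C_H(u)^\circ$ because $F$ acts trivially
on the component group of $C_H(u)$.

In the remaining case $p$ is odd and $\xi$ is non-trivial on the kernel of
$\mathrm{Spin}(V)\to\SO(V)$. If an odd Jordan block size of $u$ is
repeated, then this kernel lies in $C_{G_\ssc}(u)^\circ$, so $u$ is not
admissible. If there are no odd blocks, then $A(u)=1$. Otherwise, let $u$
be admissible, and let $V_1,\dots,V_t$ be the odd blocks in a rational
orthogonal decomposition of $V$. Every element of $C_G(u)^F$ lifts to
$\SO(V)^F$, where $\omega_\xi$ is the spinor norm. The group $A(u)$ is
generated by the maps that are $-1$ on some $V_i\oplus V_j$ and $1$ on its
orthogonal complement. The spinor norm of such a map is the product of the
discriminants of $V_i$ and $V_j$. So $u\in\CR_\xi$ exactly when all the
$V_i$ have the same discriminant. By (G5), the labels with this property
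depend only on whether $-1$ is a square in $\FF_q$.
\end{proof}

\section{Rational points of subvarieties of flag varieties}\label{s:points}

Recall that $G$ is simple of adjoint type in this section.

\subsection{Expansion in Green functions}\label{s:expansion}
The varieties $\CB_u^N$ are the fibres of the proper map
$\mu:G\times^BN\to G_\uni$. So $f$ is the trace function of
$K_N=R\mu_*\Ql$. The counterpart of the next result for complex Lie
algebras is \cite[Thm.\ 1.1]{PS}.

\begin{prop}\label{p:springer}
In every characteristic, $K_N$ is a direct sum of shifts of the complexes
$\IC_E$, for $E\in\Irr W$.
\end{prop}

\begin{proof}
By the decomposition theorem, $K_N$ is a direct sum of shifted simple
perverse sheaves in the $G$-equivariant derived category. Let $K$ be one of
the summands, and restrict the equivariance to $T$. Up to regrading,
$\Ext_T^*(K_N,K_N)$ is the $T$-equivariant Borel--Moore homology of
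\[
\{(x,gB,hB)\mid x\in{}^gN\cap{}^hN\},
\]
cf.\ \cite[\S8.6]{CG}. The relative position of $gB$ and $hB$ partitions
this variety into bundles of affine spaces over $\CB$. Hence it has no odd
Borel--Moore homology, and $\Ext_T^*(K_N,K_N)$ is a free
$H_T^*(\mathrm{pt})$-module. So its non-zero summand $\Ext_T^*(K,K)$ is
torsion free.

Suppose that the stalk of $K$ at $1$ is zero. Then $K$ is an extension by
zero from $G_\uni\setminus\{1\}$, so $H_T^*(\mathrm{pt})$ acts on
$\Ext_T^*(K,K)$ through $H_T^*(G_\uni\setminus\{1\})$. Since $C_G(T)=T$,
there are no $T$-fixed points in $G_\uni\setminus\{1\}$. By the
localization theorem $\Ext_T^*(K,K)$ is a torsion module, a contradiction.
Now apply (G3).
\end{proof}

\begin{thm}\label{t:expansion}
There are $c_w\in\QQ(z)$, for $w\in W$, depending only on $\Delta$, such
that $f=\sum_wc_w(q)Q_w$ for every prime power $q$. Consequently, for
$u\in G_\uni^F$ the variety $\CB_u^N$ is counted by
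\[
f_u(z)=\sum_{w\in W}c_w(z)Q_{w,u}(z)\in\ZZ[z].
\]
\end{thm}

\begin{proof}
By Proposition \ref{p:springer} and (G1), $f$ is a linear combination of
Green functions. The orthogonality relations \cite[Prop.\ 7.6.2]{carter}
and Frobenius reciprocity then give
\[
f=\sum_{w\in W}\frac{|T_w^F|}{|W|\,|B^F|}\,D_wQ_w,
\qquad\text{where } D_w=\sum_{x\in N^F}Q_w(x).
\]
It suffices to show that $D_w$ is a polynomial in $q$ that is independent
of $p$. The last assertion then follows from Lemma \ref{l:integral}.

Let $\CO$ be a valuation ring of $\overline\QQ$ with residue field $\KK$.
Consider the proper map $\pi:G\times^BB\to G$ of schemes over $\CO$, and
put $K=R\pi_*\Ql$. The source of $\pi$ is smooth over $\CO$, so
$K=Rj_*j^*K$, where $j$ is the inclusion of the generic fibre. Therefore
the Springer action of $W$ on $j^*K$ extends uniquely to $K$. On the
special fibre we obtain the Springer action again, since that action is
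characterized by being given by deck transformations over the regular
semisimple locus.

The part of $\pi^{-1}(N)$ over the Schubert cell of $y\in W$ is the product
of that cell with $N\cap{}^yB$. So $\pi^{-1}(N)$ is paved by affine spaces
defined over $\ZZ$. Thus the compactly supported higher direct images of
$K|_N$ on $\operatorname{Spec}\CO$ are constant sheaves, which carry an
action of $W\langle\sigma\rangle$. They vanish in odd degrees, and the only
eigenvalue of $F_q$ on the special stalk in degree $2i$ is $q^i$. As $F_q$
commutes with $w\sigma$, the trace formula and (G1) give
\[
D_w=\sum_i\tr\bigl(w\sigma,H_c^{2i}(\pi^{-1}(N)_{\overline\QQ})\bigr)\,q^i.
\]
Any two primes $p$ can be treated with the same $l$, so this polynomial is
independent of $p$.
\end{proof}

\subsection{Split groups}\label{s:split}
In this subsection $F_0=1$.

\begin{lem}\label{l:mE}
For each $p$ there are $m_E\in\NN[z]$ such that $f_u=\sum_EY_E(u)\,m_E$ for
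all $u\in G_\uni^F$.
\end{lem}

\begin{proof}
Write $K_N\cong\bigoplus_{E}\bigoplus_{j\ge0}V_E^j\otimes\IC_E[-j]$. Both
$K_N$ and $\IC_E$ are pure of weight $0$. So the action of $F$ on perverse
cohomology makes $V_E^j$ pure of weight $j$. The coefficient of $X_E$ in
the trace function of $F^s$ on $K_N$ is $\sum_j(-1)^j\tr(F^s,V_E^j)$. By
Theorem \ref{t:expansion} it equals $a_E(q^s)$ for all $s\ge1$, for some
$a_E\in\QQ(z)$. By purity, eigenvalues for different $j$ cannot cancel.
Clearing denominators and comparing exponential functions of $s$, we find
that every eigenvalue is an integral power of $q$. Hence
$a_E=\sum_i(\dim V_E^{2i})z^i\in\NN[z]$. By (G2) we may take
$m_{E'}=\sum_Ea_EP_{E',E}$.
\end{proof}

\begin{prop}\label{p:split}
\begin{itemize}
\item[(i)] For a unipotent class $C$ we have
$\sum_{u\in\CR\cap C}f_u\in\NN[z]$, except possibly when $C$ is $E_8(b_6)$
and $q\equiv-1\bmod3$.
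\item[(ii)] In all cases $\sum_{u\in\CR}f_u\in\NN[z-1]$.
\end{itemize}
\end{prop}

\begin{proof}
The sum of the values of $\rho_E$ over the conjugacy classes of $A(u)$ is
the multiplicity of $\rho_E$ in the conjugation representation
\cite{solomon}. So it is a non-negative integer, and (i) follows from (G4)
and Lemma \ref{l:mE}.

For (ii) we may assume that $G$ has type $E_8$ and $q\equiv-1\bmod3$. Let
$m=m_E$, where $E$ is the exception in (G4). The sign character of $S_3$
has row sum $1$, so the only negative contribution to $\sum f_u$ is $-m$.
The identity element contributes $f_1=\sum_wz^{l(w)}$. It suffices to prove
that $f_1-m\in\NN[z-1]$.

Let $g_u$ count $C_G(u)$. Counting the triples $(x,gB,hB)$ with
$x\in{}^gN\cap{}^hN$ in two ways gives the identity of rational functions
\[
\sum_{u\in\CR}\frac{f_u(z)^2}{g_u(z)}
=\frac{1}{(z-1)^8z^{120}}\sum_{w\in W}z^{l(w)+|I\cap wI|}.
\]
Let $z>1$ be real. Each $g_u(z)$ is positive, and
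$l(w)+|I\cap wI|\le120$. For the class $E_8(b_6)$ the group $C_G(u)^\circ$
is unipotent of dimension $28$, see \cite{LiSe}. So
$g_{u_a}=|C_{S_3}(a)|z^{28}$. By character orthogonality, this class
contributes $z^{-28}\sum m_{E'}(z)^2$ to the left side, summed over the
three representations $E'$ attached to it. Therefore
\[
m(z)^2\le|W|\,z^{28}(z-1)^{-8}\qquad\text{for all real } z>1.
\]
Letting $z\to\infty$ gives $\deg m\le10$. Taking $z=2$ and using
$2^{28}<696729600=|W|$ gives $m(1)\le m(2)<|W|$. Thus $m$ is a sum of fewer
than $|W|$ monomials $z^i$ with $i\le10$, and so
$|W|z^{60}-m\in\NN[z-1]$. Finally $f_1-|W|z^{60}\in\NN[z-1]$, as we see by
pairing $w$ with $ww_0$ and using
$z^i+z^{120-i}-2z^{60}=z^i(z^{60-i}-1)^2$ for $i\le60$.
\end{proof}

\subsection{Classical groups}\label{s:classical}
Here the type is ${}^2A_n$, $B_n$, $C_n$, $D_n$ or ${}^2D_n$. The point
counts of $\CB_u^N$ do not depend on the centre, so in this subsection we
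replace $G$ by $\GL(V)$, $\SO(V)$ or $\Sp(V)$. Let $d=\dim V$, and put
$\nu=d/2-1$ in type $D$ and $\nu=\lfloor d/2\rfloor$ otherwise. Let
$V_1\subset V_2\subset\cdots$ be the standard flag.

For $0\le j\le\nu$, let $P_j$ be the stabilizer of $V_1,\dots,V_j$, and let
$H_j$ be its normal subgroup of elements acting trivially on $V_j$. For
$\GL(V)$ we also require $P_j$ to stabilize $V_{d-j},\dots,V_{d-1}$, and
$H_j$ to act trivially on $V/V_{d-j}$. These groups are $F$-stable, with
$P_0=H_0=G$ and $P_\nu=B$. The following result is proved in the appendix.

\begin{prop}\label{p:finite}
In every characteristic, $P_j$ has finitely many orbits on the unipotent
elements of $H_j$.
\end{prop}

\begin{prop}\label{p:classical}
In the above types, $\CB_u^N$ is positive for every $u\in G_\uni^F$.
\end{prop}

\begin{proof}
We show that if $N\subseteq H_j$ and $u\in H_j^F$ is unipotent, then
\[
\CB_j(u)=\{gB\in P_j/B\mid g^{-1}ug\in N\}
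\]
is positive. The case $j=0$ is the proposition. We use induction on $d$
and, for fixed $d$, descending induction on $j$. If $j=\nu$, then
$\CB_j(u)$ has at most one point. So let $j<\nu$.

Suppose that $N\subseteq H_{j+1}$. Then $\CB_j(u)$ maps
$C_{P_j}(u)$-equivariantly to
\[
\{gP_{j+1}\in P_j/P_{j+1}\mid g^{-1}ug\in H_{j+1}\}.
\]
By Proposition \ref{p:finite}, $C_{P_j}(u)$ has finitely many orbits on
this variety. The fibres over rational points have the form
$\CB_{j+1}(g^{-1}ug)$ with $g\in P_j^F$. So Lemma \ref{l:fibration} applies.

Suppose that $N\not\subseteq H_{j+1}$. Then $j\ge1$. In the usual
coordinates, $I$ contains $\epsilon_i-\epsilon_{j+1}$ for some $i\le j$; in
type ${}^2A_n$ this uses that $I$ is $F_0$-stable. So $I$ contains every
root $\alpha\ge\epsilon_1-\epsilon_{j+1}$, together with its image under
$F_0$. Let $\phi:P_1\to G'$ be the map to the classical group of
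$V_1^\perp/V_1$, or of $V_{d-1}/V_1$ for $\GL(V)$. The roots just listed
include all the roots of the unipotent group $H_j\cap\ker\phi$. (In type
$D_n$ this uses $j+1\le n-1$.) Hence an element of $H_j$ lies in $N$
exactly when its image lies in $\phi(N)$. The group $\phi(N)$ is attached
to an $F_0$-stable ideal for $G'$, and it lies in the subgroup $H_{j-1}$ of
$G'$. So $\phi$ identifies $\CB_j(u)$ with the variety $\CB_{j-1}(\phi(u))$
for $G'$ and $\phi(N)$, which is positive by induction.
\end{proof}

\subsection{Groups of type ${}^3D_4$ and ${}^2E_6$}\label{s:twisted}

\begin{prop}\label{p:twisted}
In types ${}^3D_4$ and ${}^2E_6$, the variety $\CB_u^N$ is positive for
every $u\in G_\uni^F$.
\end{prop}

\begin{proof}
\emph{Step 1: we may assume that $p$ is large.} We use the tables of the
Springer correspondence in \cite{LuSp} and \cite{spaltenstein}. In types
$D_4$ and $E_6$, the partition of $\Irr W$, the numbers $d_E$, the ranks of
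the $\CL_E$, and the set of $E$ with $\CL_E$ trivial are independent of
$p$. Each class carries the trivial local system and at most one further
$\CL_E$, of rank one. The exception is the class $D_4(a_1)$ of $E_6$, where
$A(u)\cong S_3$ and all three characters occur. By (G2) and Theorem
\ref{t:expansion}, it suffices to show that every tuple $(Y_E(u))_E$ also
occurs in large characteristic.

If $\CL_E$ is trivial, then $Y_E$ is constant on $C_E^F$. The constant is
determined by the expansion in (G2) of $X_{\mathrm{triv}}=1$. If $\CL_E$ is
non-trivial of rank one, then the values of $Y_E$ on $C_E^F$ are $1$ and
$-1$, and both occur. This leaves $D_4(a_1)$. Choose a representative for
which $F$ acts trivially on $S_3$, and index by the characters
$1,\theta,\varepsilon$ of $S_3$, where $\theta(1)=2$. Then
$Y_\rho(u_a)=\delta_\rho\rho(a)$ with $\delta_\rho=\pm1$. The relations
$\theta\varepsilon=\theta$ and $\theta^2=1+\theta+\varepsilon$ give
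\[
\Lambda_{\theta,\varepsilon}=\delta_1\delta_\varepsilon\Lambda_{\theta,1},
\qquad
\Lambda_{\theta,\theta}=\Lambda_{1,1}+\delta_1\delta_\theta\Lambda_{\theta,1}
+\delta_1\delta_\varepsilon\Lambda_{\varepsilon,1}.
\]
We have $\Lambda_{\theta,1}\ne0$, since for large $p$ the centralizers of
$u_1$ and $u_{(123)}$ have orders $6q^{18}(q+1)^2$ and $3q^{18}(q^2-q+1)$.
So all three signs are independent of $p$.

\smallskip

\emph{Step 2: a decomposition.} Let $p$ be large. We follow \cite{DLP}; the
version for ideals is in \cite[\S3]{PS}. Write $u=\exp x$, and note that
$\exp$ maps the Lie algebra of $N$ onto $N$. A rational
$\mathfrak{sl}_2$-triple containing $x$ gives a rational cocharacter
$\lambda$ and a grading $\fg=\bigoplus\fg_i$. Let $P$ be the parabolic
subgroup with Lie algebra $\fg_{\ge0}$, and $G_0$ its Levi subgroup with
Lie algebra $\fg_0$. For a Borel subgroup $B_0$ of $G_0$ and a
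$B_0$-submodule $\fa$ of $\fg_2$, put
\[
\CX_\fa=\{gB_0\in G_0/B_0\mid\Ad(g)^{-1}x\in\fa\}.
\]
The orbit maps $G_0\to\fg_2$ and $P\to\fg_{\ge2}$ of $x$ are smooth. So
$\CX_\fa$ is empty or smooth of pure codimension $\dim\fg_2/\fa$. Likewise
the intersection of $\CB_u^N$ with a $P$-orbit on $\CB$ is smooth and
equidimensional. The cocharacter $\lambda$ contracts this intersection onto
some $\CX_\fa$, with fibres that are affine spaces of constant dimension.
If the orbit is $F$-stable, then $B_0$ and $\fa$ can be chosen $F$-stable,
and the contraction is defined over $\FF_q$. So it suffices to prove that
$\CX_\fa$ is positive.

By \cite[Thm.\ 3.9]{DLP}, the $\CX_\fa$ have no odd cohomology in
characteristic $0$, and hence none for large $p$. So their components of
dimension at most one are points or projective lines.

\smallskip

\emph{Step 3: classes other than the class $D_4(a_1)$ of $E_6$.} Let $S$ be
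a maximal split torus of the reductive group $C_{G_0}(x)$, and let
$L=C_G(S)$. Apply the Bia{\l}ynicki-Birula decomposition for a generic
cocharacter of $S$. It reduces us to showing that each $F$-stable component
of $\CX_\fa^S$ is positive. Now $(G_0/B_0)^S$ is a disjoint union of flag
varieties of $L\cap G_0$. So such a component is a product of components of
varieties $\CX_{\fa'}$, formed in the simple factors of $L$.

As $L$ is a Levi subgroup of an $F$-stable parabolic subgroup, its simple
factors have type $A_n$ with $n\le5$, $D_4$ or $E_6$. The group
$C_{G_0}(x)^\circ$ is quasi-split, so the connected reductive centralizer
of $x$ in $L$ is a torus. By \cite[\S13.1]{carter}, the possible classes in
a simple factor are:
\begin{itemize}
\item in type $A_n$, the partitions with distinct parts;
\item in type $D_4$, the partitions $(7,1)$, $(5,3)$ and $(3,3,1,1)$;
\item in type $E_6$, the classes $E_6$, $E_6(a_1)$, $D_5$, $E_6(a_3)$,
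$D_5(a_1)$ and $A_4+A_1$.
\end{itemize}
In each case the weighted Dynkin diagram has at most three zeros, no two of
them adjacent. Thus $\CX_{\fa'}\subseteq(\PP^1)^t$ with $t\le3$. If it is a
surface in $(\PP^1)^3$, then it is a smooth divisor of degree at most one
in each variable, because $\Phi$ is simply laced. It is then
$\PP^1\times\PP^1$ or a del Pezzo surface of degree $6$.

So over $\KK$ our component of $\CX_\fa^S$ is a product of projective lines
and such del Pezzo surfaces. In particular it is a toric Fano variety. Its
automorphism group is a linear algebraic group over $\FF_q$ with finitely
many orbits, and Lemma \ref{l:fibration} applies.

\smallskip

\emph{Step 4: the class $D_4(a_1)$ of $E_6$.} Here $G_0$ has type
$A_1+2A_2$, the two factors $A_2$ are exchanged by $F$, and
$\fg_2\cong\KK^2\otimes\KK^3\otimes\KK^3$. So $x$ is a pencil $(h_t)$ of
Hermitian forms on $\FF_{q^2}^3$. As $x$ lies in the open orbit, $\det h_t$
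has three simple zeros on $\PP^1(\KK)$. Let $r$ of them be rational. At
such a zero $h_t$ has rank $2$, and simplicity of the zero means that its
radical is not isotropic for the other members of the pencil.

A rational point of $G_0/B_0$ consists of $t\in\PP^1(\FF_q)$ and a flag
$L_1\subset L_2\subset L_3=\FF_{q^2}^3$. The subspace $\fa$ corresponds to
a pair of self-conjugate Young diagrams $D'\subseteq D$ in the $3\times3$
square. The point lies in $\CX_\fa$ if $h_t(L_i,L_j)=0$ for $(i,j)\in D$,
and all members of the pencil vanish on $L_i\times L_j$ for $(i,j)\in D'$.
By Step 2 we may assume that $\dim\CX_\fa=7-|D|-|D'|\ge2$, which leaves
eight cases.

A form of rank $3$ has $q^3+1$ isotropic lines and no totally isotropic
planes. A form of rank $2$ has $q^3+q^2+1$ isotropic lines and $q+1$
totally isotropic planes, all of which contain its radical. Put
$b=(q+1)(q^3+1)$, and let $c$ be the number of lines isotropic for the
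whole pencil. Every other line is isotropic for exactly one rational $t$.
So $b+rq^2=q^4+q^2+1+qc$, that is,
\[
c=q(q-1)+rq+1 .
\]
Each line lies in $q^2+1$ planes. If $L_1$ is $h_t$-isotropic and is not
the radical of $h_t$, then $h_t(L_1,L_2)=0$ determines $L_2$. We obtain the
following values of $|\CX_\fa^F|$.
\[
\begin{array}{c|c|c}
D & D'=\varnothing & D'=(1)\\ \hline
\varnothing & (q+1)(q^2+1)(q^4+q^2+1) & \\
(1) & (q^2+1)(b+rq^2) & (q+1)(q^2+1)c\\
(2,1) & b+2rq^2 & (q+1)c\\
(2,2) & r(q+1)(q^2+1) & rc\\
(3,1,1) & r(q^2+1) &
\end{array}
\]
All entries lie in $\NN[q-1]$. Replacing $F$ by $F^s$ with $s\equiv1\bmod6$
does not change $r$, so $\CX_\fa$ is positive.
\end{proof}

For $\xi$ as in \S\ref{s:classes}, put $S_\xi=\sum_{u\in\CR_\xi}f_u$. The
results of this section combine as follows.

\begin{cor}\label{c:simple}
The polynomial $S_\xi$ lies in $\NN[z-1]$. It depends on $q$ only through
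the data in Proposition \ref{p:classes}(ii).
\end{cor}

\begin{proof}
The second assertion follows from Theorem \ref{t:expansion} and Proposition
\ref{p:classes}(ii). In the types covered by Propositions \ref{p:classical}
and \ref{p:twisted}, every $f_u$ lies in $\NN[z-1]$. Otherwise $G$ is
split, and of type $A$ or of exceptional type. If $\xi=0$, we use
Proposition \ref{p:split}(ii). If $\xi\ne0$, then the type is not $E_8$,
and we use Propositions \ref{p:classes}(i) and \ref{p:split}(i).
\end{proof}

\section{Unipotent conjugacy in finite groups of Lie type}\label{s:main}

\subsection{A counting argument}
We return to arbitrary data $\Delta$. Choose simple factors $G_1,\dots,G_t$
of the adjoint group $G_\ad$, one from each $F$-orbit, and let $d_i$ be the
length of the orbit of $G_i$. Then $G_\ad^F\cong\prod_iG_i^{F^{d_i}}$, and
$I$ induces an ideal for each $G_i$. Put
\[
\Xi(q)=\{\xi\in X/\ZZ\Phi\mid qF_0\xi=\xi\}.
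\]
Since $F_0$ has finite order, $\Xi(q)$ lies in the torsion subgroup
$(X\cap\QQ\Phi)/\ZZ\Phi$. So each $\xi\in\Xi(q)$ has a component $\xi_i$ in
the weight lattice of $G_i$ modulo its root lattice. Let $S_{i,\xi_i}$ be
the polynomial of Corollary \ref{c:simple} for $G_i$ over $\FF_{q^{d_i}}$.

\begin{lem}\label{l:count}
We have
\[
k(N^F,G^F)=|T^F|\,q^{|\Phi^+\setminus I|}
\sum_{\xi\in\Xi(q)}\prod_{i=1}^tS_{i,\xi_i}(q^{d_i}).
\]
\end{lem}

\begin{proof}
We begin with Alperin's argument, cf.\ \cite[Lem.\ 4.1]{GR}. With $u$
running over representatives of the unipotent classes of $G^F$, Burnside's
formula gives
\[
k(N^F,G^F)=\frac1{|N^F|}\sum_u|\{g\in G^F\mid g^{-1}ug\in N\}|
=\frac{|B^F|}{|N^F|}\sum_uf(u).
\]
The map $\phi:G\to G_\ad$ is bijective on unipotent elements and preserves
$f$. The number of $G^F$-classes above the $G_\ad^F$-class of $u$ is the
index of $\phi(G^F)C_{G_\ad}(u)^F$ in $G_\ad^F$. By Lang's theorem,
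$G_\ad^F/\phi(G^F)$ is the group of $F$-coinvariants of $Z(G)$. Its
characters are the maps $\prod_i\omega_{\xi_i}$, one for each
$\xi\in\Xi(q)$. So the index is the number of $\xi$ for which this map is
trivial on $C_{G_\ad}(u)^F$. Both this condition and the function $f$
factorize over the $G_i$. Interchanging the summations gives the formula.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Fix any data $\Delta=(\Psi,\Pi,F_0,I)$ as in \S\ref{s:setup}, and let $e$
be the exponent of the torsion subgroup of $X/\ZZ\Phi$. For a prime power
$q$, let $G$, $F$ and $N$ be determined by $\Delta$ and $q$.
\begin{itemize}
\item[(i)] For each residue class $i$ modulo $\mathrm{lcm}(60,e)$ there is
a polynomial $m_i\in\NN[z-1]$ such that $k(N^F,G^F)=m_i(q)$ for every prime
power $q$ in that class.
\item[(ii)] The polynomial can be chosen to depend only on the following:
the bad prime dividing $q$, if there is one; $q\bmod e$; $q\bmod3$, if
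$\Phi$ has a component of type $E_8$; and $q\bmod4$, if $e$ is even and
$\Phi$ has a component of type $B$ or $D$.
\end{itemize}
\end{thm}

\begin{proof}
We use Lemma \ref{l:count}. The order $|T^F|$ is a fixed product of
cyclotomic polynomials in $q$, so it is given by an element of $\NN[z-1]$.
The set $\Xi(q)$ depends only on $q\bmod e$. By Corollary \ref{c:simple},
each $S_{i,\xi_i}(z^{d_i})$ lies in $\NN[z-1]$ and depends only on the data
in (ii); note that $e$ is even if $\xi_i\ne0$ for a factor of type $B$ or
$D$. This proves (ii). Every bad prime is $2$, $3$ or $5$, so (i) follows.
\end{proof}

Taking $I=\Phi^+\setminus\ZZ J$ and $e=1$, we obtain the positivity
predicted by Goodwin and R\"ohrle.

\begin{cor}
The polynomials in \cite[Thm.\ 4.6]{GR} have non-negative integer
coefficients when expanded in powers of $q-1$.
\end{cor}

\begin{rem}
The dependence on $q\bmod e$ and on bad primes does occur, see
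\cite[Ex.\ 4.11, 4.12]{GR}. We do not claim that all the data in Theorem
\ref{thm:main}(ii) are needed for each individual $\Delta$. For split
exceptional groups we have proved positivity of the sums $S_\xi$, but not
of each $f_u$.
\end{rem}

Finally we show that the theorem does not extend to arbitrary closed sets
of positive roots. The use of matroids to count matrices with prescribed
zeros is taken from J.~Stembridge \cite{stembridge} and from P.~Belkale and
P.~Brosnan \cite{BB}.

\begin{prop}\label{p:sharp}
For some $n$ there is an abelian subgroup $H$ of $\U_n$, which is a product
of root subgroups, such that $k(H(q),\GL_n(q))$ is not polynomial on
residue classes for any modulus.
\end{prop}

\begin{proof}
Call a function of $q$ \emph{tame} if, for some modulus, it agrees for
large $q$ with a rational function on each residue class. Let $S$ be a set
of positions in an $a\times b$ matrix. Let $n_r(S)$ be the number of
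matrices of rank $r$ over $\FF_q$ supported in $S$. For $n\ge a+b$, place
$S$ in the upper right corner of an $n\times n$ matrix, and let $H$ be the
corresponding product of root subgroups. Burnside's formula gives
\[
q^{|S|}k(H(q),\GL_n(q))=\sum_{r=0}^{\min(a,b)}n_r(S)\,c_{n,r}(q),
\]
where the centralizer order $c_{n,r}$ is a polynomial of degree
$n^2-2r(n-r)$. Take $\min(a,b)+1$ consecutive values of $n$. By the
rearrangement inequality, exactly one term of $\det(c_{n,r})$ has maximal
degree, so this determinant is non-zero. If the proposition were false,
every $n_r(S)$ would therefore be tame. By inclusion and exclusion, so
would be the number of matrices of rank $3$ with support exactly $S$.

Let $S$ be the set of non-incident point--line pairs of a simple matroid of
rank $3$. Factorizing through $\FF_q^3$ shows that such a matrix exists
exactly when the matroid is representable over $\FF_q$. Von Staudt's
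constructions (see \cite{maclane}) give a matroid that, for all large
primes $p$, is representable over $\FF_p$ exactly when $2$ is a cube modulo
$p$. Now $2$ is not a cube in any cyclotomic field. So by Chebotarev's
theorem, for every $M$ there are infinitely many primes $p\equiv1\bmod M$
of each kind. This contradicts tameness.
\end{proof}

\appendix

\section{Finiteness of orbits in classical groups}

In this appendix we prove Proposition \ref{p:finite}. We work over $\KK$
and write $V^u$ for the fixed space of $u$. Flags in a subspace are
complete.

Given a flag in a space $K$ and a subspace $K'$, there is an \emph{adapted
complement} $K''$ of $K'$: each member of the flag is the sum of its
intersections with $K'$ and $K''$. The flag is determined, up to finitely
many choices, by the flags it induces in $K'$ and $K''$.

First let $G=\GL(V)$. It suffices to show, for unipotent $u$, that $C_G(u)$
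has finitely many orbits on pairs of flags in $V^u$ and $V/(u-1)V$. Write
$V=\bigoplus M_i\otimes J_i$, with $J_i$ a Jordan block of size $i$, so
that both spaces are identified with $\bigoplus M_i$. For $i<j$, the
embedding $J_i\to J_j$ gives elements of $C_G(u)$ that act as $1+\psi$ on
$V^u$, for any $\psi:M_i\to M_j$, and trivially on $V/(u-1)V$. Dually, the
surjection $J_j\to J_i$ gives elements that act trivially on $V^u$ and as
$1+\psi$ on $V/(u-1)V$, for any $\psi:M_j\to M_i$. Using these, we can make
both flags compatible with the direct sum. The group $\prod\GL(M_i)$ has
finitely many orbits on such pairs, by the Bruhat decomposition.

For the other groups we need a lemma. In characteristic $0$, part (i) is
due to V.~Pyasetskii \cite{pyasetskii}.

\begin{lem}\label{l:dual}
\begin{itemize}
\item[(i)] A linear algebraic group $H$ with finitely many orbits on a
module $M$ has finitely many orbits on $M^*$.
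\item[(ii)] A Borel subgroup of $\GL(E)$ has finitely many orbits on the
alternating, the symmetric bilinear, and the quadratic forms on $E$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We may assume that $H$ is connected and that the action is defined over
$\FF_q$. By Lang's theorem the number of $H^{F^s}$-orbits on $M^{F^s}$ is
bounded independently of $s$. By Brauer's permutation lemma it equals the
number of orbits on $(M^*)^{F^s}$. Any finite subset of $M^*$ lies in some
$(M^*)^{F^s}$, and (i) follows.

(ii) Let $x_1,x_2,\dots$ be a basis defining the flag, and consider an
alternating or symmetric form. If $x_1$ is non-isotropic or lies in the
radical, then a triangular change of basis splits off $\langle x_1\rangle$.
Otherwise we split off $\langle x_1,x_j\rangle$ in the same way, where $j$
is minimal with $(x_1,x_j)\ne0$. After scaling, there are finitely many
possibilities for this summand, and we use induction. Quadratic forms are
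then covered by (i).
\end{proof}

Let $V$ carry a non-degenerate alternating form, or a quadratic form $Q$
with non-degenerate polar form, and let $\Is(V)$ be its isometry group. A
\emph{marked space} consists of such a space $V$, a unipotent element
$u\in\Is(V)$, and a flag in an arbitrary subspace $K\subseteq V^u$.

When $p=2$, a symplectic space $V$ is the quotient $\hat V/\rad\hat V$ of a
quadratic space whose polar form has a one-dimensional radical, on which
$Q\ne0$. The map $\Is(\hat V)\to\Sp(V)$ is bijective, and totally isotropic
subspaces of $V$ lift uniquely to totally singular subspaces of $\hat V$.
Applying $Q$ shows that a vector which an isometry fixes modulo
$\rad\hat V$ is itself fixed. So the remaining cases of Proposition
\ref{p:finite}, including $\SO(\hat V)$, follow from the next result.

\begin{prop}
In each dimension there are finitely many isomorphism classes of marked
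spaces.
\end{prop}

\begin{proof}
We use induction on $\dim V$, treating both kinds of form together. Since
$V^u\ne0$ when $V\ne0$, it is enough to consider $K\ne0$.

\smallskip

\emph{Case 1: $K\not\subseteq K^\perp$.} Let $K''$ be an adapted complement
of $K'=K\cap K^\perp$. Then $V=K''\perp K''^\perp$, and $u$ is trivial on
$K''$. By Lemma \ref{l:dual}(ii) there are finitely many possibilities for
$K''$ with its form and flag. The induction hypothesis applies to
$K''^\perp$, marked by $u$ and the flag in $K'$.

\smallskip

\emph{Case 2: $V$ is quadratic, $K\subseteq K^\perp$ and $Q(K)\ne0$.} Then
$p=2$, and the singular vectors form a hyperplane $K'$ of $K$. Let
$\langle x\rangle$ be an adapted complement, with $Q(x)=1$. By Witt's
theorem we may fix $x$. Its stabilizer maps onto
$\Sp(x^\perp/\langle x\rangle)$ with kernel of order $2$, and the flag in
$K'$ is determined by its image in $x^\perp/\langle x\rangle$. So the
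induction hypothesis applies.

\smallskip

\emph{Case 3: $K$ is totally singular} (totally isotropic, if $V$ is
symplectic). If $V$ is symplectic and $p=2$, we replace it by $\hat V$. By
Witt's theorem we may fix $K$ and its flag. Write $V=K\oplus V'\oplus E$,
where $E$ is totally singular and dual to $K$, and $V'=(K\oplus E)^\perp$.
The flag determines a flag in $E$ and a Borel subgroup $B_E$ of
$\GL(E)\subseteq\Is(V)$. Let $R$ be the unipotent radical of the stabilizer
of $K$. Then $u\in vR$ for some unipotent $v\in\Is(V')$, and by induction
we may fix $v$. There is a central extension
\[
1\to Z\to R\to\Hom(E,V')\to1 .
\]
Here $Z$ is the space of alternating forms on $E$ if $V$ is quadratic, and
the space of symmetric forms if $V$ is symplectic (so that $p$ is odd). Up
to sign, the commutator of lifts of $y,y'\in\Hom(E,V')$ is the form
\begin{equation}\label{e:comm}
(a,b)\mapsto(ya,y'b)-(y'a,yb).
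\end{equation}

We first show that $vR/Z$ is a finite union of orbits of
$(C_{\Is(V')}(v)\times B_E)R$. The $R$-orbits on $vR/Z$ form the space
$\Hom(E,V'/(v-1)V')$. By Lemma \ref{l:dual}(i) we may pass to its dual
$\Hom(E^*,(V'^*)^v)$. There a $B_E$-orbit is determined by the images of
the members of the flag in $E^*$. So we need finitely many classes of flags
in subspaces $M\subseteq(V'^*)^v$. If $M$ vanishes on $\rad V'$, this is
the induction hypothesis for $V'/\rad V'$. Otherwise, let $M'$ be the
hyperplane of $M$ that vanishes on $\rad V'$, and let $\langle\eta\rangle$
be an adapted complement. Then $V'=\ker\eta\perp\rad V'$, and $\ker\eta$ is
a $v$-stable quadratic space with non-degenerate polar form. The induction
hypothesis applies to it, marked by $v$ and the flag in
$M'\subseteq(\ker\eta)^*\cong\ker\eta$.

It remains to show that a single coset $vxZ$, with $x\in R$, gives finitely
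many marked spaces. Let $y\in\Hom(E,V')$ be the image of $x$. Since fixed
vectors of $V'/\rad V'$ lift to fixed vectors, we have
$(V'^v)^\perp=(v-1)V'+\rad V'$. Let $E_0$ be the preimage of this subspace
under $y$. Let $E_1$ be an adapted complement of $E_0$, and let
$K=K_0\oplus K_1$ be the dual decomposition. After conjugating by $R$, we
may assume that $y(E_0)\subseteq\rad V'$.

Lifts of elements $y'\in\Hom(E,V'^v)$ commute with $v$. As $y$ induces an
injection $E/E_0\to(V'^v)^*$, the forms \eqref{e:comm} for these $y'$ are
exactly the elements of $Z$ that vanish on $E_0\times E_0$. So an element
of $vxZ$ is conjugate to its translates by all such forms. Choose $x_1\in R$
that acts trivially on $K_0\oplus E_0$ and whose image agrees with $y$ on
$E_1$. Let $R_0$ be the subgroup of $R$ acting trivially on
$K_1\oplus V'\oplus E_1$. Then every element of $vxZ$ is $R$-conjugate to
an element of $vx_1R_0$.

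The Borel subgroup $B_E\cap\GL(E_0)$ of $\GL(E_0)$ centralizes $vx_1$. In
terms of the original space $V$, the group $R_0$ is the unipotent radical
of the stabilizer of $K_0$ in $\Is(K_0\oplus E_0)$. So it is the space of
alternating or of symmetric bilinear forms on $E_0$, and Lemma
\ref{l:dual}(ii) completes the proof.
\end{proof}

\end{document}
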